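\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4}
\newcommand\R{{\mathbb{R}}}
\newcommand\eps{\varepsilon}
\newcommand\conv{\operatorname{conv}}
\newcommand\qed{\hfill\mbox{$\Box$}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\title{Drift in slow-fast Hamiltonian systems:\\ optimal accuracy and infinite time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
If the fast part of a slow-fast Hamiltonian system has a horseshoe, the actions
of its periodic orbits generate vector fields in the slow space. Br\"annstr\"om
and Gelfreich proved that a fixed finite chain of arcs of these fields is
shadowed by a true trajectory with error $O(\eps)$.

Under the same assumptions we show that every curve with velocity in the closed
convex hull of the fields is shadowed with error $O(\sqrt\eps)$. For chains with
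$N$ arcs per unit of slow time the error is $O(\min\{N\eps,\sqrt\eps\})$, with a
constant exponential in the duration. These bounds are sharp. We then prove that
a curve is shadowed for all time, with the same order of accuracy as on unit
intervals, unless its shifts accumulate on a Pontryagin extremal of a special
kind. For regular closed chains we obtain a necessary and sufficient condition,
in terms of the fields alone, for $O(\eps)$ shadowing to hold for all time in
every system with these fields.
\end{abstract}

\section{Introduction}

Let $H(p,q,v,u;\eps)$ be a $C^\infty$ Hamiltonian on $\R^{2m}\times\R^{2d}$ with
the symplectic form $dp\wedge dq+\eps^{-1}dv\wedge du$. Writing $z=(v,u)$ for
the slow variables, we have
\begin{equation}\label{motion}
\dot q=\partial_pH,\qquad \dot p=-\partial_qH,\qquad
\dot z=\eps G,\qquad G=(-\partial_uH,\partial_vH).
\end{equation}
At $\eps=0$ the variable $z$ becomes a parameter and we get the {\em frozen
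system}. A prime on a function denotes the derivative in the slow time
$\tau=\eps t$.

When the frozen system is ergodic, averaging describes the slow motion for most
initial conditions \cite{Anosov}. Exceptional trajectories can behave very
differently. If the fast motion takes place on a hyperbolic attractor, Kifer's
large deviation theorem \cite{Kifer} shows that in finite slow time they
approach any curve whose velocity is at each moment the mean of the slow field
over some invariant measure. That theorem gives no rate of approximation.

Gelfreich and Turaev \cite{GT} constructed exceptional trajectories by switching
between periodic orbits of a horseshoe. Br\"annstr\"om and Gelfreich
\cite[Theorem~1]{BG} used this mechanism to shadow any finite chain of slow
trajectories generated by the actions of such orbits. Their error is $C\eps$,
where $C$ depends on the chain. Br\"annstr\"om, De Simone and Gelfreich
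\cite{BDG} shadowed arbitrary curves for all time, after a change of time, under
the additional assumption that the origin is interior to the convex hull of the
gradients of the actions. This requires at least $2d+1$ periodic orbits. It
never holds for mechanical systems $H=\frac12|v|^2+H_0(p,q,u)$, where $u'=v$
whatever the fast variables do.

It is natural to ask whether the theorem of \cite{BG} holds with a constant
independent of the chain, and for infinite time. We show that in general both
answers are negative, and we find the optimal uniform bound. We then identify
the obstruction to shadowing for infinite time. In its absence the constant does
not grow with time. Here the set of available velocities may have empty
interior, the curve may move with velocities on the boundary of this set, and
two periodic orbits can suffice in any dimension.

The results are stated in Section~\ref{S:results}. Section~\ref{S:symb} recalls
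the symbolic description of the dynamics, and Section~\ref{S:finite} treats
finite time. In Section~\ref{S:var} we study the effect of small changes of a
code. This is applied to infinite time in Section~\ref{S:inf}.
Section~\ref{S:sharp} proves the lower bound and the criterion for closed chains.

\section{Admissible curves and accuracy of shadowing}\label{S:results}

As in \cite{BG}, all trajectories lie in the level $H=0$, and we assume that for
$z$ in a bounded domain $D\subset\R^{2d}$:
\begin{itemize}
\item[{[A1]}] this level of the frozen system contains hyperbolic periodic
orbits $L_a(z)$ and $L_b(z)$, smooth in $z$;
\item[{[A2]}] transversal heteroclinic orbits, smooth in $z$, lead from $L_a(z)$
to $L_b(z)$ and from $L_b(z)$ to $L_a(z)$.
\end{itemize}
We fix a horseshoe near this cycle. Its orbits are labelled by {\em codes}
$\xi\in\{a,b\}^{\mathbb Z}$. A finite word $w$, repeated periodically, labels a
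periodic orbit $L_w(z)$. Let $T_w(z)$ be the time and $J_w(z)=\oint p\,dq$ the
action of one passage through $w$. The time average of $G$ over $L_w(z)$ is
\begin{equation}\label{field}
X_w=T_w^{-1}(\partial_uJ_w,-\partial_vJ_w).
\end{equation}
This formula, with this sign, is derived in the proof of \cite[Lemma~1]{BG}.

\begin{Definition}
Let $V(z)$ be the closed convex hull of all $X_w(z)$. A Lipschitz curve $\Gamma$
is {\em admissible} if $\Gamma'\in V(\Gamma)$ almost everywhere. It is an
{\em accessible path} if it consists of arcs of forward trajectories of the
fields $X_w$, finitely many on each bounded time interval.
\end{Definition}

Fix a compact set $K\subset D$ and $r_0\in(0,1)$ such that the closed
$2r_0$-neighbourhood $K'$ of $K$ lies in $D$. The {\em error} of a trajectory
with respect to $\Gamma$ on an interval $I$ is
$\sup_{\tau\in I}|z(\tau/\eps)-\Gamma(\tau)|$. Trajectories of (\ref{motion})
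that continue those of the horseshoe will be called {\em coded}; see
Section~\ref{S:symb}. Let $E(\Gamma,I)$ be the infimum of their errors. It
depends on $\eps$.

\begin{Theorem}\label{T:finite}
Assume {\rm[A1], [A2]}. There are $C,\eps_0>0$ such that for $\eps<\eps_0$, any
$T>0$ and any admissible $\Gamma:[0,T]\to K$, some coded trajectory with
$z(0)=\Gamma(0)$ has error at most $C{\rm e}^{CT}\rho$, provided this number
does not exceed $r_0$. One can take:
\begin{itemize}
\item[\rm(a)] $\rho=\sqrt\eps$ in all cases;
\item[\rm(b)] $\rho=N\eps$ if $\Gamma$ is an accessible path generated by a
given finite set of words, and each unit time interval meets at most $N$ arcs;
\item[\rm(c)] $\rho=\eps$ if $\dim V$ is constant near $K$ and, almost
everywhere, $V(\Gamma)$ contains the ball of radius $\delta>0$ about $\Gamma'$
in its affine hull.
\end{itemize}
The constants depend only on the system and $K$, on the set of words in
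{\rm(b)}, and on $\delta$ in {\rm(c)}. Conversely, a coded trajectory with
$z\in K$ for $0\le\tau\le T$ has error at most $C{\rm e}^{CT}\sqrt\eps$ with
respect to some accessible path, under the same proviso.
\end{Theorem}

Thus the admissible curves are exactly the limits of coded slow motions. For a
fixed path, (b) is the theorem of \cite{BG}. The next result shows that the
dependence on $\eps$, $N$ and $T$ in (a) and (b) is optimal, up to the values of
the constants.

\begin{Theorem}\label{T:lower}
There are a system with $d=1$ satisfying {\rm[A1], [A2]}, a compact set $K$ and
$c>0$ with the following property. For all small $\eps$, all $N\ge32$ and all
$T\ge4$, there is a path as in {\rm(b)}, generated by $X_a$ and $X_b$, for which
every trajectory, coded or not, has error at least
\[
\min\bigl\{\tfrac1{16},\ c\,{\rm e}^{T/16}\min\{N\eps,\sqrt\eps\}\bigr\}.
\]
There is also an infinite accessible path in $K$, with a bounded number of arcs
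per unit time, for which every trajectory has error at least $\frac1{16}$, for
all small $\eps$.
\end{Theorem}

Infinite time therefore needs a hypothesis. We express it through the maximum
principle \cite{PBGM}. Below $\partial$ is the derivative in $z$, and covectors
are rows.

\begin{Definition}
A {\em costate} of an admissible curve $\gamma:\R\to K$ is a locally Lipschitz,
nowhere vanishing covector function $\psi$ such that, for a constant $c$ and
almost all $\tau$,
\begin{gather}
\psi\gamma'=\max_{X\in V(\gamma)}\psi X=c,\label{max}\\
(\gamma',-\psi')\in\overline{\{(X_w(\gamma),\psi\,\partial X_w(\gamma)):
w\text{ a word}\}}.\label{adj}
\end{gather}
It is {\em bounded} if $\sup_\R|\psi|<\infty$, {\em flat} if $\psi(\tau)X=c$ for
all $\tau$ and all $X\in V(\gamma(\tau))$, and {\em abnormal} if $c=0$.
\end{Definition}

Let $\mathcal F$ be a family of admissible curves $[0,\infty)\to K$, for example
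a single curve. A {\em limit curve} of $\mathcal F$ is a locally uniform limit
$\gamma:\R\to K$ of shifts $\Gamma_j(s_j+\cdot)$, where $\Gamma_j\in\mathcal F$
and $s_j\to\infty$.

\begin{Theorem}\label{T:inf}
Assume {\rm[A1], [A2]}. For $\Gamma\in\mathcal F$ put
$\rho=\eps+\sup_{k=0,1,\dots}E(\Gamma,[k,k+1])$.
\begin{itemize}
\item[\rm(i)] Suppose no limit curve has a costate that is bounded or flat. Then
there are $C,\eps_0>0$ such that
\[
E(\Gamma,[0,\infty))\le C\rho\qquad\text{for all }\Gamma\in\mathcal F,\ \eps<\eps_0 .
\]
\item[\rm(ii)] Suppose only that no limit curve has an abnormal costate that is
bounded or flat. Then the same bound holds for $\Gamma\circ S$, where $S$ is a
piecewise linear homeomorphism of $[0,\infty)$, depending on $\Gamma$ and
$\eps$, with $|S'-1|\le C\rho$.
\end{itemize}
\end{Theorem}

By Theorem~\ref{T:finite}, $\rho=O(\sqrt\eps)$ always, $\rho=O(N\eps)$ in case
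(b), and $\rho=O(\eps)$ in case (c). Since $E(\Gamma,[0,\infty))\ge\rho-\eps$,
the bound in (i) is optimal for each individual curve, up to a constant factor
and a term $O(\eps)$. If the sets $V(z)$ have interior points, flat costates do
not exist, and only bounded ones have to be excluded.

For closed paths we can be more precise. Let $X_1,\dots,X_n$ be the fields of
$n$ distinct periodic orbits of the horseshoe. Let $\Gamma$ be a periodic
accessible path, $\Gamma'=X_{k(\tau)}(\Gamma)$, where $\Gamma$ and $k$ have
period $\tau_*$. We call it {\em regular} if it is injective on $[0,\tau_*)$,
uses at least two of the fields, and at each point of each arc of $X_k$ the
iterated brackets $\operatorname{ad}_{X_k}^j(X_l-X_k)$, $j\ge0$, span $\R^{2d}$
for every $l\ne k$.

\begin{Theorem}\label{T:closed}
For a regular closed path the following are equivalent.
\begin{itemize}
\item[\rm(i)] There is no nonzero $\tau_*$-periodic solution of
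\begin{equation}\label{closed}
\psi'=-\psi\,\partial X_{k(\tau)}(\Gamma),\qquad
\psi X_l(\Gamma)\le\psi X_{k(\tau)}(\Gamma)\quad(1\le l\le n).
\end{equation}
\item[\rm(ii)] In every system that satisfies {\rm[A1], [A2]} near $\Gamma$ and
has $X_1,\dots,X_n$ among its fields {\rm(\ref{field})}, some trajectory shadows
$\Gamma$ on $[0,\infty)$ with error $O(\eps)$.
\end{itemize}
\end{Theorem}

In particular, (i) holds if $1$ is not an eigenvalue of the monodromy matrix of
the linear equation in (\ref{closed}). The case $n=2$ is allowed for every $d$.

We give two applications of Theorem~\ref{T:inf}, both under [A1] and [A2].

\begin{Corollary}\label{C:mech}
Let $H=\frac12|v|^2+H_0(p,q,u)$, so that $V(z)=U(z)\times\{v\}$ for a set
$U(z)\subset\R^d$ of mean forces. Let $\Gamma=(u',u):[0,\infty)\to K$ be
Lipschitz, and let $U(\Gamma)$ contain the ball of a fixed radius $\delta>0$
about $u''$ almost everywhere. Then $E(\Gamma,[0,\infty))=O(\eps)$.
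\end{Corollary}

\begin{Corollary}\label{C:plane}
Let $d=1$, and suppose $K$ contains no simple closed curve on which all the
actions $J_w$ are constant. Let $\Gamma$ be an infinite accessible path in $K$
generated by finitely many fields. Suppose that its speed and the durations of
its arcs are bounded away from $0$, and that the angles at its corners are
bounded away from $0$ and $\pi$. Then $\Gamma$ is shadowed for all time with
error $O(\eps)$, after a change of time with derivative $1+O(\eps)$.
\end{Corollary}

\section{Symbolic dynamics and itineraries}\label{S:symb}

We use the following result from \cite[Section~4, Lemmas~2 and~3]{BG}, which is
based on \cite{GT}. Let $\sigma$ be the shift. There are sections
$\Sigma_a,\Sigma_b$ with coordinates $(x,y,z)$ and, for each code $\xi$ and
small $\eps\ge0$, graphs $(x,y)=\chi(z,\sigma^i\xi,\eps)$ in $\Sigma_{\xi_i}$.
The Poincar\'e maps, cut off near $\partial D$, take each graph to the next. The
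function $\chi$ and its $z$-derivative are uniformly bounded, and $\chi$ differs
by $O(\eps)$ from its value at $\eps=0$. It changes by $O(\lambda^k)$, with a
fixed $\lambda<1$, when $\xi$ is changed outside the positions $[-k,k]$. At
$\eps=0$ it is given by the fixed point of a uniform contraction that depends
smoothly on $z$, so its higher $z$-derivatives are bounded too.

The flight time between sections and the integral of $G$ over a flight are
smooth functions of the initial point and $\eps$. Let $t_i$ be the crossing
times, $z_i=z(t_i)$ and $Z_i=(z_i,\eps t_i)$. Then
\begin{equation}\label{rec}
Z_{i+1}=Z_i+\eps\Phi_\eps(z_i,\sigma^i\xi).
\end{equation}
Here $\Phi_\eps$ is bounded, Lipschitz in $z$, and depends on $\xi$ in the same
exponential way. Moreover $\Phi_\eps=\Phi+O(\eps)$, where $\Phi=(F,\theta)$ has
bounded $C^2$ norm in $z$ and $\theta\ge{\rm const}>0$. By interpolation,
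$\partial\Phi$ satisfies the exponential estimate with $\sqrt\lambda$ in place
of $\lambda$.

We extend these functions from a neighbourhood of $K'$ to $\R^{2d}$, keeping the
bounds. A solution of (\ref{rec}) defines a true trajectory as long as
$z_i\in K'$. These are the coded trajectories. The estimates below keep all our
solutions in $K'$.

If $\xi$ and $\eta$ agree at the positions $j\le i<k$, then for any points $z_i$
\begin{equation}\label{sum}
\sum_{j\le i<k}|\Phi(z_i,\sigma^i\xi)-\Phi(z_i,\sigma^i\eta)|\le C,
\end{equation}
and the same holds for $\partial\Phi$. If $\xi$ reads the word $w$ at these
positions, comparison with the periodic code gives
\begin{equation}\label{word}
\sum_{j\le i<k}\Phi(\cdot,\sigma^i\xi)=T_w\cdot(X_w,1)+O(1)
\quad\text{in the $C^1$ norm,}
\end{equation}
uniformly in $w$. For the periodic code itself there is no remainder. Hence the
fields $X_w$ have uniformly bounded $C^2$ norms, and $V$ is Lipschitz in the
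Hausdorff metric. As $V(z)$ is also closed and convex, locally uniform limits of
admissible curves are admissible.

The point $Z_n$ depends on the future of the code, but only weakly. This is
essentially \cite[Lemma~1]{BDG}.

\begin{Lemma}\label{L:future}
If two codes agree at all positions $i<n$, the solutions of {\rm(\ref{rec})}
with a common $Z_0$ differ at step $n$ by $O(\eps)$, uniformly in $n\ge0$.
\end{Lemma}

\noindent{\em Proof.} Their distance satisfies $d_0=0$ and
$d_{i+1}\le(1+C\eps)d_i+C\eps\lambda^{n-i}$. For small $\eps$ the number
$(1+C\eps)\lambda$ is bounded away from $1$, and we sum a geometric series.\qed

\medskip
For an admissible curve write $Y(s)=(\Gamma(s),s)$. Let $\rho\ge\eps$. A
{\em $\rho$-itinerary} over $[s,s']$ is a word $\xi_0\dots\xi_{n-1}$ together
with times $s=s_0\le\dots\le s_n=s'$ such that, for every code extending the
word,
\begin{equation}\label{itin}
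\Bigl|Y(s_j)-Y(s_0)-\eps\sum_{0\le i<j}\Phi(\Gamma(s_i),\sigma^i\xi)\Bigr|\le\rho,
\qquad 0\le j\le n .
\end{equation}
Itineraries over adjacent intervals can be concatenated, and their values of
$\rho$ add up.

\begin{Lemma}\label{L:itin}
A $\rho$-itinerary over $[0,T]$ gives a coded trajectory with $z(0)=\Gamma(0)$
and error at most $C{\rm e}^{CT}\rho$, if this number is at most $r_0$. A coded
trajectory with error $E$ on an interval of length at most $1$ gives a
$C(E+\eps)$-itinerary over it.
\end{Lemma}

\noindent{\em Proof.} Take $Z_0=Y(0)$ and put $e_j=Z_j-Y(s_j)$. Then
$|e_j|\le\rho+C\eps^2j+C\eps\sum_{i<j}|e_i|$. The last component of (\ref{itin})
gives $\eps n\le C(T+\rho)$, so Gronwall's inequality yields
$|e_j|\le C{\rm e}^{CT}\rho$. This bounds both $z_j-\Gamma(s_j)$ and
$\eps t_j-s_j$. The first claim follows because $z'$ and $\Gamma'$ are bounded.

For the second, use the symbols read during the interval and the times
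$s_i=\eps t_i$, moving the first and last by $O(\eps)$. Then (\ref{itin})
follows from (\ref{rec}) and (\ref{sum}).\qed

\section{Drift over a finite time}\label{S:finite}

We first show that periodic orbits of nearly equal period suffice to approximate
$V$. Let $\mathcal W(z,h)$ be the finite set of words with
$|\eps T_w(z)-h|\le C_1\eps$, where $C_1$ is a large fixed constant.

\begin{Lemma}\label{L:blocks}
Let $\Gamma$ be admissible, $h\ge\eps$, and let $g$ be measurable with
$g\in V(\Gamma)$ almost everywhere on $[\tau,\tau+h]$. Put $z=\Gamma(\tau)$.
Then $\int_\tau^{\tau+h}g$ lies within $C(\eps+h^2)$ of
$\conv\{hX_w(z):w\in\mathcal W(z,h)\}$.
\end{Lemma}

\noindent{\em Proof.} Put $t=h/\eps$. Take a segment of duration $t$ of any
periodic orbit of the horseshoe at $z$, and extend it at both ends to the
sections. It then reads a word $w$. By (\ref{word}), $T_w=t+O(1)$ and the mean
of $G$ over the segment is $X_w(z)+O(1/t)$.

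The mean of $G$ over the whole orbit is the average of these means over the
starting point of the segment. So it lies in the closed $C/t$-neighbourhood of
$\conv\{X_w(z):w\in\mathcal W(z,h)\}$. This neighbourhood is convex and
therefore contains $V(z)$. Finally, $h^{-1}\int g$ lies within $Ch$ of
$V(z)$.\qed

\medskip
\noindent{\em Proof of Theorem~\ref{T:finite}.} By Lemma~\ref{L:itin}, it is
enough in each case to find a $C(1+T)\rho$-itinerary.

(a) We use a theorem of B\'ar\'any and Grinberg \cite{BaGr}: if each of a
sequence of finite subsets of the unit ball of $\R^n$ contains $0$ in its convex
hull, then one vector can be chosen from each set so that all partial sums have
norm at most $2n$.

We may assume $T\ge\sqrt\eps$. Divide $[0,T]$ by points $\tau_j=jh$, where
$\sqrt\eps\le h\le2\sqrt\eps$. Lemma~\ref{L:blocks} gives
\[
\Gamma(\tau_{j+1})-\Gamma(\tau_j)=h\nu_j+O(\eps),\qquad
\nu_j\in\conv\{X_w(\Gamma(\tau_j)):w\in\mathcal W(\Gamma(\tau_j),h)\}.
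\]
Choose $w_j\in\mathcal W(\Gamma(\tau_j),h)$ so that the partial sums of
$X_{w_j}(\Gamma(\tau_j))-\nu_j$ are $O(1)$. Concatenate these words and give the
time $\tau_j$ to every symbol of $w_j$. By (\ref{word}), the left side of
(\ref{itin}) is $O(h+j\eps)$ after $j$ words, and it varies by $O(h)$ within a
word. Since $j\le T/h$, this is $O((1+T)\sqrt\eps)$.

(b) On an arc of $X_w$ use copies of $w$. If the symbols of one copy have time
$s$, give those of the next copy the time $s+\eps T_w(\Gamma(s))$, and stop at
the end of the arc. For the periodic code each copy contributes $O(\eps^2)$ to
(\ref{itin}), except the last, which contributes $O(\eps)$. Passing to any other
extension costs $O(\eps)$ by (\ref{sum}). There are at most $N(T+1)$ arcs, so
the total is $O((1+T)N\eps)$.

(c) By the second part of Lemma~\ref{L:itin}, it suffices to obtain error
$O(\eps)$ when $T\le1$. Let $P(z)$ be the orthogonal projection onto the span of
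$V(z)-X_a(z)$, and let $Q=1-P$. This span has constant dimension and is locally
generated by finitely many of the fields $X_w-X_a$, so $P$ is smooth near $K$.
Start at $Z_0=Y(0)$ and put $e(\tau)=z(\tau/\eps)-\Gamma(\tau)$. We work as long
as $|e|$ is less than a small constant depending on $\delta$.

We first estimate $Qe$, for any code. Put $f=Q(F-\theta X_a)$. Since
$Q(X_w-X_a)=0$, formula (\ref{word}) shows that the sums
$f_j=\sum_{j\le i<n}f(\cdot,\sigma^i\xi)$ are bounded in $C^1$. Hence
\[
\sum_{0\le i<n}f(z_i,\sigma^i\xi)
=f_0(z_0)+\sum_{0<j<n}\bigl(f_j(z_j)-f_j(z_{j-1})\bigr)=O(1+n\eps),
\]
and so $\int_0^\tau Q(z)(z'-X_a(z))=O(\eps)$. Also
$Q(\Gamma)\Gamma'=Q(\Gamma)X_a(\Gamma)$, which gives
$(Q(\Gamma)e)'=Q(z)(z'-X_a(z))+O(|e|)$. Therefore
\begin{equation}\label{Qe}
|Q(\Gamma)e|(\tau)\le C\eps+C\int_0^\tau|e| .
\end{equation}

If $P=0$, Gronwall's inequality finishes the proof. Otherwise we control
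$x=P(\Gamma)e$ by feedback, in the spirit of \cite{BDG}. Let $h$ be a large
multiple of $\eps$. Suppose the code has been chosen up to some position.
Compute $\tau$ and $x$ there using any continuation. By Lemma~\ref{L:future},
the choice affects them by $O(\eps)$ only. Write $x=|x|\nu$, where $\nu$ is a
unit vector in the range of $P(\Gamma(\tau))$. Lemma~\ref{L:blocks}, applied to
$g=\Gamma'-\delta P(\Gamma)\nu$, gives $w\in\mathcal W(\Gamma(\tau),h)$ with
\[
\nu\cdot\bigl(hX_w(\Gamma(\tau))-\Gamma(\tau+h)+\Gamma(\tau)\bigr)
\le-\delta h+C(\eps+h^2).
\]
Append $w$ to the code. By (\ref{word}), $x$ changes by a vector $y$ with
\[
|y|\le Ch,\qquad \nu\cdot y\le-\delta h+C(\eps+h^2+h|e|)\le-\delta h/2 .
\]
Thus $|x+y|^2\le|x|^2-\delta h|x|+C^2h^2$, and $|x|$ decreases whenever it
exceeds $C^2h/\delta$. Repeating this until less than $h$ of the interval
remains, we keep $x=O(\eps)$. Now (\ref{Qe}) and Gronwall's inequality give
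$e=O(\eps)$. In particular, the assumed smallness of $e$ is never violated.

For the converse, cut the code into words of $\lceil\eps^{-1/2}\rceil$ symbols.
Let a path start at $z(0)$ and follow $X_w$ while the trajectory reads $w$. By
(\ref{rec}) and (\ref{word}), their distance after $j$ words satisfies
$d_{j+1}\le(1+C\sqrt\eps)d_j+C\eps$. There are $O(1+T/\sqrt\eps)$ words, and the
claim follows.\qed

\section{Variations of a code and the linearised dynamics}\label{S:var}

Let $\Gamma\in\mathcal F$ and $\rho$ be as in Theorem~\ref{T:inf}. Then
$\eps\le\rho\le C\sqrt\eps$. Lemma~\ref{L:itin} gives $C\rho$-itineraries over
the intervals $[k,k+1]$. Joining them, we get a {\em reference code} $\xi$,
extended arbitrarily to the left, and times $s_i$ such that
\begin{equation}\label{ref}
Y(s_{j'})-Y(s_j)=\eps\sum_{j\le i<j'}\Phi(\Gamma(s_i),\sigma^i\xi)+O(\rho)
\qquad\text{if }j\le j',\ s_{j'}-s_j\le2 .
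\end{equation}
In particular, $s_{i+1}-s_i=O(\rho)$ and $\eps(j'-j)\le C(s_{j'}-s_j+\rho)$.

Let $B_i$ be the matrix $\partial\Phi(\Gamma(s_i),\sigma^i\xi)$, completed to a
square matrix by a zero last column. Put $i(s)=\min\{i\ge0:s_i\ge s\}$ and
\[
M(s',s)=\prod_{i(s)\le i<i(s')}(1+\eps B_i),\qquad M_k=M(k+1,k),
\]
with later factors on the left. For $0\le s'-s\le1$ these matrices and their
inverses are bounded, and $M(s',s)=1+O(s'-s+\rho)$.

We now introduce a symbolic form of the needle variations of \cite{PBGM}. Fix an
integer $\ell$ and divide $[k,k+1]$ into $\ell$ equal cells. To each cell
$I=[s,s+1/\ell]$ we attach the vectors
\begin{align*}
\zeta&=M(k+1,s)\,(X_w(\Gamma(s)),1),\quad |w|\le\ell &&\text{(insertions),}\\
\zeta&=-\ell\int_IM(k+1,\tau)Y'(\tau)\,d\tau &&\text{(deletion).}
\end{align*}
Let $\mathcal Z_k$ be the list of all these vectors. They are uniformly bounded,
and their number depends only on $\ell$.

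\begin{Lemma}\label{L:edit}
Fix $\ell$ and $R$, and let $r\ge\rho$ be small. For any weights
$\alpha_\zeta\in[0,Rr]$, $\zeta\in\mathcal Z_k$, there is a word with the
following property. If a solution of {\rm(\ref{rec})} reads it between steps $n$
and $n'$, and $|Z_n-Y(k)|\le Rr$, then between these steps it stays within
$O(r)$ of $Y([k,k+1])$, and
\begin{equation}\label{lin}
Z_{n'}-Y(k+1)=M_k\bigl(Z_n-Y(k)\bigr)+\sum_\zeta\alpha_\zeta\zeta+O(\rho+r^2).
\end{equation}
The constants may depend on $\ell$ and $R$, but not on $\Gamma$, $k$, $r$ or
$\eps$.
\end{Lemma}

\noindent{\em Proof.} We edit the part $i(k)\le i<i(k+1)$ of the reference code.
For an insertion of weight $\alpha$, put
$\lfloor\alpha/(\eps T_w(\Gamma(s)))\rfloor$ copies of $w$ just before position
$i(s)$.

For a deletion we use a theorem of Stromquist and Woodall \cite{SW}: given $j$
non-atomic probability measures on an interval and $t\in[0,1]$, some union of at
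most $j$ intervals has measure $t$ for each of them. Apply it on $I$ with
$t=\alpha\ell$. As densities, before normalisation, take $1$ and the $2d+1$
components of $M(k+1,\tau)Y'(\tau)$, each increased by a large constant. We
obtain a union $I_\alpha\subset I$ of at most $2d+2$ intervals with
\[
|I_\alpha|=\alpha,\qquad-\int_{I_\alpha}M(k+1,\tau)Y'(\tau)\,d\tau=\alpha\zeta .
\]
For each of these intervals $[\tau_1,\tau_2]$, erase the symbols
$i(\tau_1)\le i<i(\tau_2)$.

The new word consists of a bounded number of inserted and unchanged pieces. When
the solution is about to read the symbol that had number $i$, put $e_i=Z-Y(s_i)$.
Consider an unchanged piece starting at $j$, with $e_j=O(r)$. By (\ref{rec}),
(\ref{sum}), (\ref{ref}) and Gronwall's inequality, $e_i=O(r)$ on this piece.
Taylor's formula then gives
\[
e_{j'}=e_j+\eps\sum_{j\le i<j'}B_ie_i+O(\rho+r^2).
\]
By Gronwall's inequality again,
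$e_{j'}=\prod_{j\le i<j'}(1+\eps B_i)\,e_j+O(\rho+r^2)$.

An insertion changes $e$ by $\alpha(X_w(\Gamma(s)),1)+O(\eps+r^2)$, by
(\ref{word}). An erasure changes it by $-(Y(\tau_2)-Y(\tau_1))+O(\rho)$. So $e$
remains $O(r)$ throughout. For $\tau\in[\tau_1,\tau_2]$ we have
$M(\tau_2,\tau)=1+O(r)$, so restoring the erased factors of $M$ costs $O(r^2)$.
Transporting all the changes to time $k+1$ gives (\ref{lin}).\qed

\medskip
The weights in (\ref{lin}) must be nonnegative. We study this constrained linear
system by duality. For a sequence of covectors $\Psi_k$ on $\R^{2d+1}$ define
the {\em defects}
\[
\Delta_k=|\Psi_k-\Psi_{k+1}M_k|+\max_{\zeta\in\mathcal Z_k\cup\{0\}}\Psi_{k+1}\zeta .
\]

\begin{Lemma}\label{L:limit}
Take a sequence of the above constructions with $\Gamma\in\mathcal F$,
$\eps\to0$ and $\ell\to\infty$. In each of them choose an integer $k\ge\ell$ and
covectors $\Psi_j$ with $|\Psi_k|\ge\frac12$. Suppose that for each fixed
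$j\in\mathbb Z$ the covectors $\Psi_{k+j}$ stay bounded and $\Delta_{k+j}\to0$.
Then along a subsequence $\Gamma(k+\cdot)$ tends to a limit curve $\gamma$, and
the functions
\[
\Psi(\tau)=\Psi_{k+j+1}M(k+j+1,k+\tau),\qquad j<\tau\le j+1,
\]
tend locally uniformly to $(\psi,-c)$, where $\psi$ is a costate of $\gamma$
with constant $c$.
\end{Lemma}

\noindent{\em Proof.} Uniformly on bounded intervals,
\begin{equation}\label{prop}
\Psi(\tau)=\Psi(\tau+h)M(k+\tau+h,k+\tau)+o(1),\qquad 0\le h\le1 .
\end{equation}
Since $\rho\to0$, the Arzel\`a--Ascoli argument gives a subsequence along which
both the curves and the functions $\Psi$ converge. The limit of the latter is
locally Lipschitz and satisfies $|\Psi'|\le C|\Psi|$, so it vanishes nowhere. Its
last component is a constant $-c$, because the last column of $B_i$ is zero.

The insertions give $\psi X_w(\gamma)\le c$ for all $w$ and $\tau$. The
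deletions show that the integral of $\Psi(\tau)Y'(k+\tau)$ over a cell is at
least $-o(1)/\ell$. Summing over cells, we get $\int(\psi\gamma'-c)\ge0$ over
every bounded interval. As $\gamma'\in V(\gamma)$, this proves (\ref{max}). By
continuity the maximum in (\ref{max}) equals $c$ at every $\tau$. A zero of
$\psi$ would therefore be a zero of $(\psi,-c)$, which is impossible.

To prove (\ref{adj}), fix $\tau$ and a small $h>0$. Let $w$ be the word of the
reference code between the positions $i(k+\tau)$ and $i(k+\tau+h)$. Evaluate
$T_w$, $X_w$ and their derivatives at $\gamma(\tau)$, and $\psi$ at $\tau$. By
(\ref{word}), (\ref{ref}) and (\ref{prop}), up to errors $O(h^2)+o(1)$,
\begin{align*}
(\gamma(\tau+h)-\gamma(\tau),\,h)&=\eps T_w\cdot(X_w,1),\\
\psi(\tau)-\psi(\tau+h)&=\eps\psi\,\partial(T_wX_w)-\eps c\,\partial T_w\\
&=\eps T_w\,\psi\,\partial X_w+(\psi X_w-c)\,\eps\,\partial T_w .
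\end{align*}
The first line and (\ref{max}) give $\psi X_w-c=O(h)+o(1)$. Also
$\eps\,\partial T_w=O(h)+o(1)$. Hence the difference quotient of
$(\gamma,-\psi)$ over $[\tau,\tau+h]$ lies within $O(h)$ of the closed set in
(\ref{adj}). Let $h\to0$ at a point of differentiability.\qed

\medskip
For unconstrained linear systems, the role of bounded adjoint solutions is known
from Ma\~n\'e's work \cite{Mane} and from its use in shadowing theory \cite{PT}.
Part (a) of the next lemma is a version with one-sided controls.

\begin{Lemma}\label{L:linear}
Under the hypothesis of Theorem~{\rm\ref{T:inf}(i)} there are $\ell$ and $R$
such that the following holds for all $\Gamma\in\mathcal F$ and all small $\eps$.
\begin{itemize}
\item[\rm(a)] If $|g_k|\le1$ for $k\ge0$, then there are vectors $|e_k|\le R$
and weights $\beta_{k,\zeta}\in[0,R]$ with
$e_{k+1}=M_ke_k+g_k+\sum_{\zeta\in\mathcal Z_k}\beta_{k,\zeta}\zeta$.
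\item[\rm(b)] For any $k\ge0$ and any vector $x_k$ there are real weights
$|\beta_{j,\zeta}|\le R|x_k|$ such that the recursion
$x_{j+1}=M_jx_j+\sum_{\zeta\in\mathcal Z_j}\beta_{j,\zeta}\zeta$ gives
$x_{k+2\ell}=0$.
\end{itemize}
\end{Lemma}

\noindent{\em Proof.} (a) We claim that for every large $\ell$, all small $\eps$
and all $k\ge\ell$, any sequence of covectors satisfies
\begin{equation}\label{half}
|\Psi_k|\le\tfrac12\max_{|j-k|\le\ell}|\Psi_j|+\ell\sum_{|j-k|\le\ell}\Delta_j .
\end{equation}
If not, take counterexamples with $\ell\to\infty$ and $\eps\to0$, normalised so
that the maximum equals $1$. Then $|\Psi_k|>\frac12$ and the sum of the defects
is less than $1/\ell$. Lemma~\ref{L:limit} gives a costate that is bounded at
the integers, and hence on $\R$. This contradicts the hypothesis.

Fix such an $\ell$, and let $(\Psi_k)_{k\ge0}$ be finitely supported with
$\Psi_0=0$. For $k<\ell$ we have $|\Psi_k|\le C_\ell\sum_{j<k}\Delta_j$, since
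the $M_j^{-1}$ are bounded. So (\ref{half}) holds for all $k\ge0$, with a larger
coefficient $C_\ell$ in front of the sum and with $j\ge0$. Iterating, we get
\[
|\Psi_k|\le C_\ell\sum_{t\ge0}2^{-t}\sum_{|j-k|\le(t+1)\ell}\Delta_j .
\]
Summation over $k$ gives, for some $R=R(\ell)$,
\begin{equation}\label{l1}
\sum_k|\Psi_k|\le R\sum_k\Delta_k .
\end{equation}

Now fix $n$. The sequences $(e_{k+1}-M_ke_k-y_k)_{0\le k<n}$ with $|e_k|\le R$
and $y_k\in R\conv(\mathcal Z_k\cup\{0\})$ form a compact convex set. Suppose
$(g_k)_{k<n}$ lies outside it. By separation there are $\Psi_1,\dots,\Psi_n$
such that, with all other $\Psi_k$ equal to zero,
\[
-\sum_k\Psi_{k+1}g_k>\max_{e,y}\sum_k\Psi_{k+1}(M_ke_k+y_k-e_{k+1})
=R\sum_k\Delta_k .
\]
This contradicts (\ref{l1}). A diagonal argument as $n\to\infty$ proves (a).

(b) For every large $\ell$, all small $\eps$ and all $k\ge\ell$, any solution of
$\Psi_j=\Psi_{j+1}M_j$ satisfies
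\[
|\Psi_k|\le\ell\max\{|\Psi_{j+1}\zeta|:\ \zeta\in\mathcal Z_j,\ k-\ell\le j<k+\ell\}.
\]
Otherwise we normalise counterexamples by $|\Psi_k|=1$ and apply
Lemma~\ref{L:limit} to both $\Psi$ and $-\Psi$. Then $\psi$ and $-\psi$ are
costates of the same curve, so $\psi$ is flat, contrary to the hypothesis.

Since $|\Psi_{k+\ell}|\le C_\ell|\Psi_k|$, the inequality bounds from below the
support function of the convex hull of the vectors $\pm M(k+\ell,j+1)\zeta$.
This hull therefore contains the ball of radius $1/(\ell C_\ell)$ about $0$. So
$-M(k+\ell,k-\ell)x$ is a combination of these vectors with coefficients
$O(|x|)$, which is (b) after a shift of the index.\qed

\section{Proof of Theorem~\ref{T:inf} and its corollaries}\label{S:inf}

We first find a bounded solution of the linear system that uses every variation
with a positive weight. Corrections of either sign can then be made around it.

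Take $\ell$ and $R$ from Lemma~\ref{L:linear}. Apply part (a), after scaling, to
$g_k=\sum_{\zeta\in\mathcal Z_k}\zeta$. We obtain uniformly bounded vectors
$e^*_k$ and uniformly bounded weights $\beta^*_{k,\zeta}\ge1$ with
\[
e^*_{k+1}=M_ke^*_k+\sum_\zeta\beta^*_{k,\zeta}\zeta .
\]
Put $r=C_*\rho$, where $C_*\ge1$ will be chosen below. Fix the negative part of
the code and take $Z_0=Y(0)+re_0^*$. We construct the rest by induction over
$k=0,2\ell,4\ell,\dots$. At stage $k$ the symbols before some position $n_k$
have been chosen, and for every continuation
\begin{equation}\label{ind}
Z_{n_k}-Y(k)=r(e^*_k+x_k),\qquad |x_k|\le1/R .
\end{equation}
This holds for $k=0$ with $n_0=0$.

Compute $x_k$ for one continuation. Lemma~\ref{L:linear}(b) gives weights
$|\beta_{j,\zeta}|\le1$ for $k\le j<k+2\ell$. The numbers
$r(\beta^*_{j,\zeta}+\beta_{j,\zeta})$ are nonnegative and $O(r)$. Append the
$2\ell$ words that Lemma~\ref{L:edit} assigns to them. For any continuation of
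the longer code, $Z_{n_k}$ differs from the computed value by $O(\eps)$, by
Lemma~\ref{L:future}. Applying (\ref{lin}) $2\ell$ times, we get
\[
Z_{n_{k+2\ell}}-Y(k+2\ell)=re^*_{k+2\ell}+O(\rho+r^2),
\]
with a constant independent of $C_*$, $k$ and $\Gamma$. Choose $C_*$ large and
then $\eps_0$ small, so that the remainder is at most $r/R$. This restores
(\ref{ind}).

For the resulting infinite code, Lemma~\ref{L:edit} shows that all the points
$Z_i$, $i\ge0$, lie within $O(r)$ of the graph $Y$. Moving the origin of slow
time to the first crossing costs another $O(r)$. This proves (i).

For (ii), note that the $z$-component of $M(s',s)e$ depends only on the
$z$-component of $e$. We may therefore drop the last coordinate of all vectors in
Lemma~\ref{L:linear}. Its proof then involves only covectors with zero last
component, so the costates it produces are abnormal. The lemma thus holds in
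this form under the weaker hypothesis.

Run the same induction for the $z$-components. The recursion (\ref{rec}) is
invariant under translations of time, so on each unit interval $[j,j+1]$ we can
apply Lemma~\ref{L:edit} with the initial time coordinate set to $j$. The
corresponding word takes slow time $1+O(r)$. Let $S$ map the time interval
during which it is read affinely onto $[j,j+1]$. This proves (ii).\qed

\medskip
\noindent{\em Proof of Corollary~\ref{C:mech}.} Replace $K$ by the closure of
the range of $\Gamma$. Then $\dim V=d$ near $K$, and Theorem~\ref{T:finite}(c)
gives $\rho=O(\eps)$. For each fixed $|y|\le\delta$ the inclusion
$u''+y\in U(\Gamma)$ passes to limit curves. If $(\psi_v,\psi_u)$ is a costate
of a limit curve, (\ref{max}) therefore forces $\psi_v\equiv0$. Then (\ref{adj})
gives $\psi_u=-\psi_v'=0$. So there are no costates, and
Theorem~\ref{T:inf}(i) applies.\qed

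\medskip
\noindent{\em Proof of Corollary~\ref{C:plane}.} Here $\rho=O(\eps)$ by
Theorem~\ref{T:finite}(b). A limit curve $\gamma$ is an accessible path with the
same bounds as $\Gamma$. Suppose it has an abnormal costate $\psi$. At a corner
$\psi$ would annihilate two independent vectors, so there are no corners. Thus
$\gamma$ is a bounded complete orbit of one field $X_k$, with speed bounded away
from zero. It is therefore a closed regular level curve of $J_k$, and $\psi$ is
a nonvanishing multiple of $dJ_k$.

By (\ref{field}), the inequality $\psi X_w\le0$ implies that $dJ_w(X_k)$ does not
change sign on $\gamma$. A function that is monotone along a closed curve is
constant on it. So all the actions are constant on $\gamma$, which was excluded.
Theorem~\ref{T:inf}(ii) applies.\qed

\section{Proof of Theorems~\ref{T:lower} and~\ref{T:closed}}\label{S:sharp}

\noindent{\em Proof of Theorem~\ref{T:lower}.} Let $H_0(p,q)$ have, in its zero
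level, hyperbolic periodic orbits $L_a,L_b$ joined in both directions by
transversal heteroclinics. Let $A(p,q)$ be smooth and compactly supported, with
$|A|\le1$, $A=1$ near $L_a$ and $A=-1$ near $L_b$. Put
\[
H=\kappa^{-1}H_0+v\bigl(A+\tfrac12u^2\bigr)-u(1-A^2),\qquad D=(-1,1)^2 .
\]
For a small fixed $\kappa>0$ the function $\kappa H$ is a small perturbation of
$H_0$, so [A1] and [A2] hold. Every trajectory satisfies
\[
u'=A+\tfrac12u^2,\qquad v'=1-A^2-uv,\qquad |A'|\le C_2/\eps
\]
for a constant $C_2\ge1$. The fields $X_a$ and $X_b$ are obtained by setting
$A=1$ and $A=-1$. They move points along $K=\{v=0,\ |u|\le\frac12\}$ in opposite
directions, with speeds between $\frac78$ and $\frac98$.

Let $\eps\le\frac1{64}$ and $h=\max\{4/N,\sqrt\eps\}\le\frac18$. Until time
$T/2$ the path $\Gamma$ goes back and forth between $u=\frac12$ and
$u=\frac12-h$. It then follows $X_b$ to $u=-\frac12$, which takes time less than
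$2$. Afterwards it goes back and forth between $-\frac12$ and $-\frac12+h$. A
unit time interval meets at most $9/(8h)+4\le N$ arcs.

Suppose a trajectory has error $E\le\frac1{16}$, and put $h_1=h+2E\le\frac14$.
Until time $T/2$ its coordinate $u$ stays in an interval of length $h_1$. Each
time interval of length $4h_1$ in $[T/2-1,T/2]$ contains a moment with
$|A|\le\frac12$. Otherwise $u'$ would keep its sign and exceed $\frac14$ in
modulus, and $u$ would move by more than $h_1$. Hence $|A|\le\frac34$ on a
subinterval of length $\eps/(4C_2)$, and
\[
\int_{T/2-1}^{T/2}(1-A^2)\,d\tau\ge c\,\eps/h_1 .
\]

Let $\varphi(\tau)=\int_{T/2}^\tau u$, so that
$(v{\rm e}^\varphi)'=(1-A^2){\rm e}^\varphi\ge0$. We have $u\ge\frac14$ before
time $T/2$ and $u\le-\frac14$ after time $T/2+2$. Thus $\varphi(0)$ and
$\varphi(T)$ are at most $3-T/8$, while $\varphi\ge-1$ on $[T/2-1,T/2]$.
Integrating over $[0,T]$ and using $|v|\le E$, we find, with a new $c>0$,
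\[
E\,(h+2E)\ge c\,\eps\,{\rm e}^{T/8}.
\]
Since $\eps/h=\min\{N\eps/4,\sqrt\eps\}$, this gives the stated bound.

For $N=32$ the path does not depend on $\eps$. Joining the paths with
$T=4,5,\dots$ by arcs of $X_a$ gives the required infinite path.\qed

\medskip
\noindent{\em Proof of Theorem~\ref{T:closed}.} Let $\psi\ne0$ solve the linear
equation in (\ref{closed}). On an arc of $X_k$ put $g_l=\psi(X_k-X_l)(\Gamma)$
for $l\ne k$. The $j$-th derivative of $g_l$ is
$-\psi\operatorname{ad}^j_{X_k}(X_l-X_k)$. By regularity all zeros of $g_l$ have
finite order, so there are finitely many on the arc. In particular, the solutions
of (\ref{closed}) on $\R$ form a closed convex cone that contains no line. This
cone is invariant under the shift by $\tau_*$.

{\em (i) implies (ii).} Suppose the cone contains a bounded $\psi\ne0$. On the
finite-dimensional space of bounded solutions of the linear equation, the norms
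$\sup|\psi|$ and $|\psi(0)|$ are equivalent. So $|\psi(j\tau_*)|$ is bounded away
from zero. Since the cone contains no line, some linear functional is at least
$|\psi(0)|$ on it. The averages of the first $j$ shifts of $\psi$ therefore have
a nonzero limit point. It is periodic and lies in the cone, contrary to (i). Thus
(\ref{closed}) has no nonzero bounded solution.

Now repeat Sections~\ref{S:var} and~\ref{S:inf} with $\rho=\eps$, using the
itineraries from the proof of Theorem~\ref{T:finite}(b). The limit curves are
shifts of $\Gamma$. If the interval $[\tau,\tau+h]$ in the proof of
Lemma~\ref{L:limit} lies inside an arc of $X_k$, then the word read there is a
power of the word of $X_k$, up to a bounded number of symbols. We may use this
power in place of $w$. Hence every costate produced by that lemma solves
(\ref{closed}), up to a shift of time. Such a costate is not bounded, as just
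shown. It is not flat, because the $g_l$ do not vanish identically. The
hypothesis of Theorem~\ref{T:inf} was used only for these costates, so (ii)
follows.

{\em (ii) implies (i).} Let $\psi\ne0$ be a periodic solution of (\ref{closed}).
We construct a system with the same fields in which shadowing fails.

First we choose smooth functions $\tilde J_k$ such that the fields
$\tilde X_k=T_k^{-1}(\partial_u\tilde J_k,-\partial_v\tilde J_k)$ satisfy
\begin{equation}\label{push}
\int_0^{\tau_*}\psi\tilde X_{k(\tau)}(\Gamma)\,d\tau=-1 .
\end{equation}
Take a point where an arc of $X_k$ ends and an arc of another field begins. A
suitable small neighbourhood of it meets the arcs of $X_k$ only in a final piece
of this arc. Let $\tilde J_k$ be supported there, and let $\tilde J_l=0$ for
$l\ne k$. On this piece $\psi\tilde X_k=d\tilde J_k(y)$, where $y(\tau)$ is a
continuous nonvanishing vector. If $y$ is transverse to the piece at some point,
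choose $\tilde J_k$ to vanish on the piece, with $d\tilde J_k(y)\ge0$ and not
identically zero. Otherwise $y$ is a nonvanishing multiple of $\Gamma'$, and we
choose $\tilde J_k$ monotone and nonconstant along the piece. In both cases the
integral is nonzero, and scaling gives (\ref{push}).

Let $H_0(p,q)$ be the frozen Hamiltonian of the original system at one fixed
$z$, with periodic orbits $L_1,\dots,L_n$. Take a smooth partition of unity
$\chi_l(p,q)$ with $\chi_l=1$ near $L_l$. For $z$ in a relatively compact
neighbourhood of $\Gamma$ put
\[
H^*=\frac{\kappa^{-1}H_0-\sum_l\chi_l\,(J_l+\eps\tilde J_l)}{\sum_l\chi_lT_l}.
\]
On the zero level its frozen flow is a time change of the flow of
$H_0-\kappa\sum\chi_lJ_l$. So for a small fixed $\kappa>0$ the horseshoe
persists, [A1] and [A2] hold, and $\chi_l=1$ on the continuation of $L_l$. Every
trajectory with $H^*=0$ satisfies
\[
z'=\sum_l\mu_l\,(X_l+\eps\tilde X_l)(z),\qquad
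\mu_l=\frac{\chi_lT_l}{\sum_j\chi_jT_j}\ge0,\qquad\sum_l\mu_l=1 .
\]
In particular, the continuation of $L_l$ has the field $X_l$.

Fix $R$, and suppose that $e=z(\tau/\eps)-\Gamma(\tau)$ satisfies
$|e|\le R\eps$ for all $\tau\ge0$. On an arc of $X_k$, equation (\ref{closed})
and Taylor's formula give
\[
(\psi e)'\le\eps\,\psi\tilde X_k(\Gamma)+C\eps^2+\sum_{l\ne k}\mu_l\,(C\eps-g_l),
\]
where $C$ depends on $R$. The last sum is at most $C\eps$, and it can be positive
only where some $g_l<C\eps$. The measure of that set in one period tends to zero
with $\eps$. By (\ref{push}), for small $\eps$ the function $\psi e$ decreases by
at least $\eps/2$ in every period. This is impossible, since it is bounded.\qed

\section{Final remarks}

By Theorem~\ref{T:finite}, every admissible curve in $K$ is shadowed with error
$o(1)$ up to time $t=c\,\eps^{-1}|\log\eps|$, for a small $c>0$. By
Theorem~\ref{T:lower}, this time scale cannot be extended under [A1] and [A2]
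alone.

We do not claim that the hypothesis of Theorem~\ref{T:inf} is necessary for an
individual system. The necessity in Theorem~\ref{T:closed} refers to the class of
all systems with given fields. Its proof uses the terms of order $\eps$ in $H$,
which the actions do not determine. Curves whose limits have flat costates are
not covered by Theorem~\ref{T:inf}(i). This includes the case where all the
fields $X_w$ coincide, so that switching gives no control at leading order.

\end{document}
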